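\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A logarithmic multisection for quintic theta functions]
{A logarithmic multisection for the quintic theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the four identities on which T.~Huber's theory of
quintic theta functions rests. The logarithms of two of these functions are
shown to be fixed by the operator that selects every fifth coefficient of a
power series. The quintic analogues of Jacobi's quartic identity are then read
off from the logarithms of two linear relations. The only result quoted in the
proof is the Jacobi triple product identity, which is applied once.
\end{abstract}

\maketitle

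\section{Introduction} \label{s1}

For $|q|<1$, the null theta functions
\[
\theta_2(q)=\sum_{n=-\infty}^{\infty}q^{(n+1/2)^2},\qquad
\theta_3(q)=\sum_{n=-\infty}^{\infty}q^{n^2},\qquad
\theta_4(q)=\theta_3(-q)
\]
are linked by Jacobi's quartic identity
\begin{equation} \label{jac}
\theta_4^4(q)=\theta_3^4(q)-\theta_2^4(q).
\end{equation}
T.~Huber \cite{huber} built a parallel theory of level five on the functions
\begin{align*}
A(q)&=q^{1/5}(q;q)_\infty^{-3/5}\sum_{n=-\infty}^{\infty}(-1)^nq^{(5n^2-3n)/2},\\
B(q)&=(q;q)_\infty^{-3/5}\sum_{n=-\infty}^{\infty}(-1)^nq^{(5n^2-n)/2},\\
C(q)&=\frac{(q^5;q^5)_\infty^{-3/5}}{1+e^{3\pi i/5}}
      \sum_{n=-\infty}^{\infty}e^{3\pi in/5}q^{(n^2-n)/2},\\
D(q)&=\frac{(q^5;q^5)_\infty^{-3/5}}{1+e^{\pi i/5}}
      \sum_{n=-\infty}^{\infty}e^{\pi in/5}q^{(n^2-n)/2}.
\end{align*}
Here $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$. Fractional powers of the products
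are the analytic branches equal to $1$ at $q=0$, and the factor $(q^5)^{1/5}$
in $A(q^5)$ means $q$. The purpose of this note is to give a simple proof of
the main theorem of that theory \cite[Theorem 1.1]{huber}.

\begin{thm} \label{main}
Let $\alpha=(1+\sqrt5)/2$ and $\beta=(1-\sqrt5)/2$. Then, for $|q|<1$,
\begin{align}
C^5(q)&=B^5(q)-\alpha^5A^5(q), & D^5(q)&=B^5(q)-\beta^5A^5(q),
\label{quintic}\\
C(q)&=B(q^5)-\alpha A(q^5), & D(q)&=B(q^5)-\beta A(q^5).
\label{linear}
\end{align}
\end{thm}

The relations \eqref{linear} are familiar dissections, which also occur in
F.~Garvan's work on the crank \cite{garvan}. The substance of the theorem lies
in \eqref{quintic}. Huber proves \eqref{quintic} by writing the four fifth
powers as combinations of Eisenstein series of weight one, using four
sum-to-product formulas from the theory of elliptic functions.

As Huber observes, Theorem \ref{main} is equivalent to four formulas in
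Ramanujan's Lost Notebook \cite[Entry 1.4.1]{ab}. If $t=A(q)/B(q)$, which is
the Rogers--Ramanujan continued fraction, and $\gamma\in\{\alpha,\beta\}$,
these read
\begin{align}
t^{-1/2}-\gamma t^{1/2}
 &=q^{-1/10}\sqrt{\frac{(q;q)_\infty}{(q^5;q^5)_\infty}}\,
   \prod_{n=1}^{\infty}\frac{1}{1+\gamma q^{n/5}+q^{2n/5}}, \label{r1}\\
t^{-5/2}-\gamma^5t^{5/2}
 &=q^{-1/2}\sqrt{\frac{(q;q)_\infty}{(q^5;q^5)_\infty}}\,
   \prod_{n=1}^{\infty}\frac{1}{(1+\gamma q^{n}+q^{2n})^5}. \label{r5}
\end{align}
They were treated by K.~G.~Ramanathan \cite{ramanathan}. The simplest earlier
proof known to us is that of B.~C.~Berndt, S.-S.~Huang, J.~Sohn and S.~H.~Son
\cite{bhss}, \cite[Section 1.4]{ab}. These authors obtain \eqref{r1} from
Ramanujan's decomposition theorem for theta functions and the triple product
identity. They then replace $q^{1/5}$ by $\zeta^jq^{1/5}$, where
$\zeta=e^{2\pi i/5}$, and multiply the five resulting equations. This leaves
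the double product
\begin{equation} \label{double}
\prod_{j=0}^{4}\prod_{n=1}^{\infty}
\frac{1}{1+\gamma\zeta^{jn}q^{n/5}+\zeta^{2jn}q^{2n/5}}.
\end{equation}
To reach \eqref{r5}, they split \eqref{double} according to whether $5$ divides
$n$, evaluate the factors with $5\nmid n$ by a separate lemma, and recombine
the resulting products.

In Section \ref{s2}, we replace this calculation by an inspection of
coefficients. For an integer $p\ge2$, define the multisection operator
\[
\Omega_{p,0}\Bigl(\sum_{n=0}^{\infty}a_nq^n\Bigr)=\sum_{n=0}^{\infty}a_{pn}q^n.
\]
Our proof turns on the following property of $C(q)$ and $D(q)$.

\begin{thm} \label{fixed}
The power series $\log C(q)$ and $\log D(q)$ are fixed by $\Omega_{5,0}$.
\end{thm}

The reason is that the coefficient of $q^N$ in either logarithm is a sum over
the divisors of $N$ prime to five, and $N$ and $5N$ have the same such
divisors. Applying $\Omega_{5,0}$ to the logarithm of \eqref{linear} then gives
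\eqref{quintic}.

We owe to \cite{bhss} the plan of deducing the quintic relations from the
linear ones. Moreover, the multisection of a logarithm is the additive form of
the classical device of multiplying conjugates, which J.~M.~Borwein,
P.~B.~Borwein and Garvan \cite{bbg} also used for the cubic analogue of
\eqref{jac}. Our argument is therefore a simplification of the proof in
\cite{bhss}, rather than an unrelated method. The gain comes from taking
logarithms in Huber's normalization. The factor $(q^5;q^5)_\infty^{-3/5}$
cancels exactly the terms that obstruct Theorem \ref{fixed}, so the double
product \eqref{double}, the lemma that evaluates it and the recombination of
products all disappear. We also need no decomposition theorem, no Eisenstein
series, and no product expansion for $A(q)$ or $B(q)$.

Section \ref{s3} is not part of the proof. There we recover Ramanujan's
formulation \eqref{r1}--\eqref{r5} and apply the same multisection to
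\eqref{jac}.

\section{Derivation of the fundamental quintic relations} \label{s2}

In this section we prove Theorems \ref{main} and \ref{fixed}. The one result we
quote is the Jacobi triple product identity \cite[p.~35]{berndt}: for $|q|<1$
and $z\ne0$,
\begin{equation} \label{jtp}
\sum_{n=-\infty}^{\infty}(-z)^nq^{(n^2-n)/2}
=(1-z)\prod_{n=1}^{\infty}(1-q^n)(1-zq^n)(1-z^{-1}q^n).
\end{equation}
All logarithms are formal logarithms of power series with constant term $1$.
Both sides of each identity in Theorem \ref{main} are analytic in $|q|<1$, so
it suffices to prove that they agree as power series.

To treat $C(q)$ and $D(q)$ together, let $z$ be a primitive fifth root of
unity, and put
\[
T(q)=\frac{(q^5;q^5)_\infty^{-3/5}}{1-z}
     \sum_{n=-\infty}^{\infty}(-z)^nq^{(n^2-n)/2},
\qquad \gamma=1+z+z^{-1}.
\]
The choice $z=e^{-2\pi i/5}$ gives $(T,\gamma)=(C,\alpha)$, and the choice
$z=e^{-4\pi i/5}$ gives $(T,\gamma)=(D,\beta)$.

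\begin{proof}[Proof of Theorem \ref{fixed}]
By \eqref{jtp} and the expansion $\log(1-x)=-\sum_{m\ge1}x^m/m$,
\[
\log T(q)=-\sum_{m,n=1}^{\infty}\frac{1+z^m+z^{-m}}{m}\,q^{mn}
          +\sum_{m,n=1}^{\infty}\frac{3}{5m}\,q^{5mn}.
\]
Since $z^5=1$, the second sum cancels the terms of the first with $5\mid m$.
Hence
\begin{equation} \label{logT}
\log T(q)=-\sum_{N=1}^{\infty}
\Bigl(\sum_{m\mid N,\ 5\nmid m}\frac{1+z^m+z^{-m}}{m}\Bigr)q^N.
\end{equation}
The inner sum is unchanged when $N$ is replaced by $5N$.
\end{proof}

We next record the effect of $\Omega_{p,0}$ on the logarithm of a two-term
dissection.

\begin{lem} \label{section}
If $X(q)$ and $Y(q)$ are power series with $X(0)=1$, then
\[
\Omega_{p,0}\log\bigl(X(q^p)-qY(q^p)\bigr)
=\frac1p\log\bigl(X^p(q)-qY^p(q)\bigr).
\]
\end{lem}

\begin{proof}
With $W=Y/X$, we have
\[
\log\bigl(X(q^p)-qY(q^p)\bigr)
=\log X(q^p)-\sum_{k=1}^{\infty}\frac{q^kW^k(q^p)}{k}.
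\]
Every exponent of $q$ in the $k$th summand is congruent to $k$ modulo $p$. Thus
only the summands with $k=pj$ survive $\Omega_{p,0}$, and the image is
\[
\log X(q)-\sum_{j=1}^{\infty}\frac{q^jW^{pj}(q)}{pj}
=\frac1p\log\Bigl(X^p(q)\bigl(1-qW^p(q)\bigr)\Bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the series defining $T(q)$, pair the terms of indices $n$ and $1-n$. Their
sum is
\[
(-1)^n(z^n-z^{1-n})\,q^{(n^2-n)/2},
\]
which vanishes when $n\equiv3\pmod5$. Every other pair contains exactly one
index of the form $5k$ or $5k-1$. The series therefore equals
\[
(1-z)\sum_{k=-\infty}^{\infty}(-1)^kq^{5(5k^2-k)/2}
-(z^{-1}-z^2)\,q\sum_{k=-\infty}^{\infty}(-1)^kq^{5(5k^2-3k)/2}.
\]
Since $z^{-1}-z^2=(1-z)\gamma$, we obtain
\begin{equation} \label{linT}
T(q)=B(q^5)-\gamma A(q^5),
\end{equation}
which is \eqref{linear}. Now apply Theorem \ref{fixed}, followed by
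\eqref{linT} and Lemma \ref{section} with $p=5$, $X(q)=B(q)$ and
$Y(q)=\gamma q^{-1/5}A(q)$. We find that
\[
\log T(q)=\Omega_{5,0}\log T(q)=\frac15\log\bigl(B^5(q)-\gamma^5A^5(q)\bigr).
\]
Multiplying by $5$ and exponentiating gives \eqref{quintic}.
\end{proof}

\section{The identities of Ramanujan and Jacobi} \label{s3}

Product expansions for $A(q)$ and $B(q)$ enter only when Theorem \ref{main} is
translated into Ramanujan's notation. This translation is the one made in
\cite[Section 2]{huber}.

\begin{cor}
Identities \eqref{r1} and \eqref{r5} hold for $0<q<1$, with all roots positive.
\end{cor}

\begin{proof}
Replace $(z,q)$ in \eqref{jtp} by $(q,q^5)$ and by $(q^2,q^5)$. This shows that
$A(q)$ and $B(q)$ are positive, and that
\[
A(q)B(q)=q^{1/5}(q;q)_\infty^{-1/5}(q^5;q^5)_\infty.
\]
With $z$, $\gamma$ and $T$ as in Section \ref{s2}, we have
\[
1-x^5=(1-x)(1-zx)(1-z^{-1}x)(1+\gamma x+x^2),
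\]
so \eqref{jtp} also gives
\[
T(q)=(q^5;q^5)_\infty^{2/5}\prod_{n=1}^{\infty}\frac{1}{1+\gamma q^n+q^{2n}}.
\]
To obtain \eqref{r1}, divide $B(q)-\gamma A(q)=T(q^{1/5})$ by
$(A(q)B(q))^{1/2}$. To obtain \eqref{r5}, divide
$B^5(q)-\gamma^5A^5(q)=T^5(q)$ by $(A(q)B(q))^{5/2}$.
\end{proof}

We close by noting that the analogy between \eqref{quintic} and \eqref{jac}
extends to their proofs. Separating even and odd indices gives the counterpart
of \eqref{linT},
\[
\theta_4(q)=\theta_3(q^4)-\theta_2(q^4).
\]
Replacing $(z,q)$ by $(q,q^2)$ in \eqref{jtp} gives
$\theta_4(q)=(q;q)_\infty^2/(q^2;q^2)_\infty$, and hence the counterpart of
\eqref{logT},
\[
\log\theta_4(q)=-\sum_{N=1}^{\infty}
\Bigl(\sum_{m\mid N,\ 2\nmid m}\frac2m\Bigr)q^N.
\]
This series is fixed by $\Omega_{4,0}$. Lemma \ref{section}, with $p=4$,
$X(q)=\theta_3(q)$ and $Y(q)=q^{-1/4}\theta_2(q)$, now yields \eqref{jac}.

\end{document}
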